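# Bakry–Émery estimates on metric graphs: length-free bounds, sharp constants, and a characterization on trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baudoin and Kelleher proved that the heat semigroup of a metric graph with finitely many edges satisfies $|(P_tf)'|\le Ce^{Kt}P_t|f'|$, with unspecified constants depending on the graph. We prove that on a graph with $E$ edges one can take $K=0$ and $C=22(E+1)^2$, whatever the edge lengths. The order $E^2$ is optimal. We extend the estimate to infinite graphs with locally linear volume growth, and show that on trees this condition is also necessary. Finally, for graphs with degrees at most $D$ and edge lengths bounded below, the best possible $C$ is $(D-1)^2$.

## 1. Introduction

Let $X$ be a connected metric graph whose edges are compact intervals or rays. Loops and multiple edges are allowed. Our only standing assumption is that every bounded set meets finitely many edges. Write $d$ for the path distance and $V(x,r)$ for the total length of the ball $B(x,r)$. Points interior to an edge have degree $2$.

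Let $H^1$ be the space of continuous $f\in L^2$ with $f'\in L^2$. The form $\mathcal E(f)=\int f'^2$ on $H^1$ defines the Kirchhoff Laplacian $\Delta$, the semigroup $P_t=e^{t\Delta}$ and its kernel $p_t$. Let $C(t)\in[0,\infty]$ be the best constant in
$$|(P_tf)'(x)|\le C(t)\,P_t|f'|(x)\qquad(f\in H^1,\ x\text{ not a vertex}).\tag{1.1}$$
We say that $\mathrm{BE}(C,K)$ holds if $C(t)\le Ce^{Kt}$ for all $t>0$. This forces $C\ge1$. Since $C(t+s)\le C(t)C(s)$, a bound $C(t)\le C$ on $(0,T]$ implies $\mathrm{BE}(C,T^{-1}\log C)$. The optimal constant is therefore
$$C_*:=\inf\{C:\ \mathrm{BE}(C,K)\text{ holds for some }K\}=\limsup_{t\to0}C(t).$$

### Previous results

For graphs with finitely many edges, Baudoin and Kelleher [1, Theorems 5.4 and 5.5, Example 5.1] proved the following.

- $\mathrm{BE}(C,K)$ holds for some $C$ and $K$, and $K$ can be taken negative if $X$ is compact. The constants given by their proof depend on the number of edges and on the edge lengths.
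- $C_*\ge\max_v\deg v-1$.
- The star with $N$ rays satisfies $\mathrm{BE}(N-1,0)$, and $N-1$ is optimal.

To my knowledge these remain the best results on (1.1) for metric graphs. They underlie the recent work of Krautz [2] on weak curvature conditions; see also [3]. The link with Wasserstein contraction is Kuwada's duality [4].

Other kinds of gradient estimates are known on infinite graphs. Bounds on the gradient of the heat kernel are proved for cable systems in [5, 6] and for local trees in [7]. The preprint [8, §9.2] shows that linear volume growth implies a Li–Yau inequality, and that it is necessary for that inequality on real trees. Theorem 2 below has the same shape, but concerns the commutation inequality (1.1). We do not use any of these results.

### New results

**Theorem 1 (finite graphs).** If $X$ has $E<\infty$ edges, rays included, then
$$C(t)\le22(E+1)^2\qquad\text{for all }t>0.$$
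If $X$ is also compact, with spectral gap $\lambda_1$, then $C(t)\le22(E+1)^2\min\{1,\,8\pi Ee^{-\lambda_1t}\}$.

**Theorem 2 (volume growth).**

(a) Let $0<R\le\infty$, and suppose that $V(x,r)\le\Theta r$ for all $x\in X$ and $r\le R$ (so $\Theta\ge2$). Then
$$C(t)\le170\,\Theta^2\sqrt{\log\Theta}\qquad\text{for }t\le R^2/(24\log\Theta).$$

(b) If $X$ is a tree satisfying $\mathrm{BE}(C,K)$ with $K\ge0$, then $V(x,r)\le36C^2r$ for all $x$ whenever $72CKr^2\le1$.

Thus a tree satisfies some $\mathrm{BE}(C,K)$ if and only if $\sup_{x,\,r\le1}V(x,r)/r<\infty$. It satisfies some $\mathrm{BE}(C,0)$ if and only if $\sup_{x,\,r>0}V(x,r)/r<\infty$.

**Theorem 3 (the sharp constant).**

(a) If two distinct points $v,w\in X$ are joined by a unique shortest path, then $C_*\ge(\deg v-1)(\deg w-1)$.

(b) Suppose that all edges have length at least $\ell>0$ and all points have degree at most $D$. Let $\Lambda$ be the maximum of $(\deg v-1)(\deg w-1)$ over all pairs of distinct points of $X$. Then, with an absolute constant $c$,
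$$C(t)\le\Lambda+cD^2e^{-\ell^2/(45t)}\qquad\text{for }t\le\ell^2/9.$$
In particular $C_*\le\Lambda\le(D-1)^2$.

**Consequences.**

- $C_*=\Lambda$ on every tree covered by (b), and so on every finite tree.
- $C_*=(D-1)^2$ on every simple equilateral $D$-regular graph with $D\ge2$, finite or infinite. The grid on $\mathbb Z^n$ has $C_*=(2n-1)^2$. So the lower bound $D-1$ of [1] is not the true value in general.
- Join two vertices by an edge and attach $m$ rays to each. Then $E=2m+1$, $V(x,r)\le(2m+2)r$ and $C_*=m^2$. Hence Theorem 1 has the optimal order $E^2$, and Theorem 2(a) has the optimal order up to the factor $\sqrt{\log\Theta}$.
- Bounded degree alone does not suffice. At each integer $n$ of a half-line, attach a binary tree of depth $n$ with edges of length $2^{-n}$. By Theorem 2(b), $C_*=\infty$.

Theorems 1 and 2(a) come from one inequality that needs no geometric hypothesis beyond conservativeness. Put
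$$\kappa=\frac e{e-1},\qquad M(y,s)=\min\Big\{\frac1{p_s(y,y)},\ 2eV(y,\sqrt s)\Big\},\qquad W_t(x,y)=\sup_{0<s\le t}\frac{M(y,s)}{s\,p_s(x,x)}.$$

**Theorem 4 (a universal inequality).** Suppose that $P_t1=1$. For all $f\in H^1$, all $t>0$ and every non-vertex $x$,
$$|(P_tf)'(x)|\le\kappa\int_Xp_t(x,y)\,W_t(x,y)\,|f'(y)|\,dy.$$

The proof in [1] compares signed sums over paths. For Theorem 4 we instead decompose paths at their first visit to $x$. This reduces the problem to a convolution estimate in time, and no off-diagonal heat kernel bound is needed.

## 2. Preliminaries

A hat denotes the Laplace transform, and $*$ denotes convolution in time. Identities obtained by Laplace inversion hold for almost every time. We write $k=\sqrt\lambda$ and $\mathcal E_\lambda=\mathcal E+\lambda\|\cdot\|_2^2$.

We use standard facts about Dirichlet forms [9]. The form $\mathcal E$ is regular and strongly local, and point evaluations are continuous on $H^1$. The heat kernel is positive and jointly continuous. The associated diffusion $(Z_t,\mathbb P_x)$ can be started at any point, and it can die only by leaving every bounded set. Let $T_x$ be the hitting time of $x$.

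The kernel $G_\lambda(x,y)$ of $G_\lambda=(\lambda-\Delta)^{-1}$ is the reproducing kernel of $(H^1,\mathcal E_\lambda)$. With $g_\lambda(x)=G_\lambda(x,x)$,
$$\phi^x(y):=\mathbb E_ye^{-\lambda T_x}=\frac{G_\lambda(x,y)}{g_\lambda(x)},\qquad\frac1{g_\lambda(x)}=\mathcal E_\lambda(\phi^x)=\min_{u(x)=1}\mathcal E_\lambda(u).\tag{2.1}$$
In the time variable, the first identity reads
$$p_t(x,y)=\int_{[0,t)}p_{t-s}(x,x)\,\mathbb P_y(T_x\in ds).\tag{2.2}$$
By the spectral theorem, $p_t(x,x)=\int e^{-t\xi}\rho_x(d\xi)$ for a positive measure $\rho_x$ on $[0,\infty)$. Hence $p_t(x,x)$ is nonincreasing, and $p_t(x,x)\le eg_1(x)/t$ for $t\le1$.

For $u\in H^1$ and bounded Lipschitz $\psi$ we have the identity behind Agmon's method:
$$\mathcal E_\lambda(\psi u)=\mathcal E_\lambda(u,\psi^2u)+\int u^2\psi'^2.\tag{2.3}$$

On a compact interval $I$ inside an edge, $\|u'\|_{L^\infty(I)}^2\le|I|^{-1}\|u'\|_2^2+2\|u'\|_2\|u''\|_2$. Therefore
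$$\|(P_tf)'\|_{L^\infty(I)}\le c_I(t^{-1/2}+t^{-3/4})\|f\|_2.\tag{2.4}$$
For $f\in L^2$, the function $t\mapsto(P_tf)'(x)$ is thus continuous on $(0,\infty)$, and its Laplace transform is $(G_\lambda f)'(x)$.

**Lemma 5.** The function $S_y(t):=\int_X\mathbb P_z(T_y\le t)\,dz$ satisfies $S_y(t)\le M(y,t)$.

*Proof.* Integrating (2.2) over the starting point gives, for almost every $t$,
$$1\ge\int_{[0,t)}p_{t-s}(y,y)\,dS_y(s)\ge p_t(y,y)S_y(t-).$$
Since $S_y$ is monotone and $p_t(y,y)$ is continuous, $S_y(t)\le1/p_t(y,y)$ for all $t$.

For $\lambda=1/t$ we also have $S_y(t)\le e\int\phi^y\le et/g_\lambda(y)$. The test function $(1-d(y,\cdot)/\sqrt t)_+$ in (2.1) gives $1/g_\lambda(y)\le2V(y,\sqrt t)/t$. ∎

## 3. Proof of Theorem 4

Fix a non-vertex $x$ and orient its edge. Write $\phi=\phi^x$ and $g=g_\lambda(x)$. For $y\ne x$, split the law of $T_x$ under $\mathbb P_y$ as $\nu_y^++\nu_y^-$, according to the side from which the path arrives at $x$. Put $\phi_\pm(y)=\widehat{\nu_y^\pm}(\lambda)$, so that $\phi=\phi_++\phi_-$.

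### Step 1. The derivative of the resolvent

Let $b(\lambda)=-\partial_yG_\lambda(x,y)|_{y=x+}=-g\,\phi'(x+)$. We claim that, for $f\in L^2$,
$$(G_\lambda f)'(x)=\int f\,q,\qquad q:=\phi_+-b\phi=(1-b)\phi_+-b\phi_-,\tag{3.1}$$
and that
$$\int q=0,\qquad b=\lambda g\int\phi_+,\qquad1-b=\lambda g\int\phi_-.\tag{3.2}$$

Cut $X$ at $x$. On the cut graph, $\phi_+$ is the $H^1$ function with values $1$ at $x+$ and $0$ at $x-$ that is $\mathcal E_\lambda$-orthogonal to all $H^1$ functions vanishing at these two points [9, §4.3].

Let $u=G_\lambda f$ and $u_0=u-u(x)\phi$. Then $u_0(x)=0$, and $(\lambda-\Delta)u_0=f$ away from $x$. Integration by parts gives
$$0=\mathcal E_\lambda(u_0,\phi_+)=\int f\phi_+-u_0'(x+).$$
Since $u(x)=g\int f\phi$, this proves (3.1).

Now take $f_n=1_{B(x,n)}$ and $u_n=G_\lambda f_n$. By conservativeness $u_n\uparrow1/\lambda$, and $u_n''=\lambda u_n-f_n\to0$ boundedly near $x$. Hence $u_n'(x)\to0$. As $\int\phi=1/(\lambda g)<\infty$, we obtain (3.2). In particular $0\le b\le1$ and $|q|\le\phi\le1$.

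### Step 2. A bound on $b$ that holds on every graph

**Lemma 6.** We have $b(\lambda)=\lambda\hat\beta(\lambda)$ for a function $\beta\in C^1(0,\infty)$ with $0\le\beta\le1$ and $|\beta'(t)|\le1/t$.

*Proof.* By (3.2), $b/\lambda$ is the Laplace transform of
$$\beta(t)=\int_X\big(\nu_y^+*p_\cdot(x,x)\big)(t)\,dy.$$
By (2.2), $0\le\beta\le1$ almost everywhere.

Let $\alpha(t)=\partial_yp_t(x,y)|_{y=x}$, a continuous function of $t>0$. Apply (3.1) with $f=(\lambda-\Delta)p_t(x,\cdot)$. By (2.1), $\|q\|_2^2\le\|\phi\|_2^2\le1/(\lambda g)$. Also $g=\int(\lambda+\xi)^{-1}\rho_x(d\xi)$. Therefore
$$\alpha(t)^2\le\frac1{\lambda g}\int(\lambda+\xi)^2e^{-2t\xi}\rho_x(d\xi)\le\frac1\lambda\sup_{\xi\ge0}(\lambda+\xi)^3e^{-2t\xi}.$$
For $\lambda=1/(2t)$ the right side equals $27e^{-2}/(4t^2)$. So $|\alpha(t)|\le1/t$.

Next, differentiate the identity
$$G_\lambda(x,y)-G_1(x,y)=\int_0^\infty(e^{-\lambda t}-e^{-t})\,p_t(x,y)\,dt$$
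at $y=x+$. This is legitimate, because (2.4) gives $\partial_yp_t(x,y)=O(t^{-5/4})$ as $t\to0$, uniformly for $y$ near $x$. We get
$$b(1)-b(\lambda)=\int_0^\infty(e^{-\lambda t}-e^{-t})\,\alpha(t)\,dt,$$
and hence $b'=\widehat{t\alpha}$. On the other hand, $b'=\hat\beta-\lambda\widehat{t\beta}$. Dividing by $\lambda$ and inverting gives
$$t\beta(t)=\int_0^t\big(\beta(s)-s\alpha(s)\big)\,ds\qquad\text{a.e.}$$
Thus $\beta$ has a $C^1$ version, and $\beta'=-\alpha$. ∎

**Lemma 7.** Let $m\ge0$ be nonincreasing on $(0,\infty)$, and suppose that $F(t)=\int_0^tm$ is $O(\sqrt t)$ as $t\to0$. Then $(1-b)\hat m$ and $b\,\hat m$ are Laplace transforms of functions $h^+$ and $h^-$ satisfying $|h^\pm(t)|\le\kappa F(t)/t$.

*Proof.* Write $m(s)=\pi((s,\infty])$ a.e., where $\pi$ is a positive measure on $(0,\infty]$. Then $F(t)=\int\min(r,t)\,\pi(dr)$. Extend $\beta$ by zero to $[-\infty,0]$. We claim that
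$$|\beta(t)-\beta(t-r)|\le\kappa\min(r,t)/t.$$
If $r/t\ge1-1/e$, the right side is at least $1$. Otherwise Lemma 6 bounds the left side by $-\log(1-r/t)$, which is at most $\kappa r/t$ by convexity.

So $h^-(t):=\int(\beta(t)-\beta(t-r))\,\pi(dr)$ satisfies the stated bound. Since $e^{-\lambda t}F(t)/t$ is integrable, Fubini's theorem gives
$$\widehat{h^-}=\hat\beta\int(1-e^{-\lambda r})\,\pi(dr)=b\,\hat m.$$
For $h^+$, use $1-\beta$ on $(0,\infty)$ in place of $\beta$. ∎

### Step 3. Indicator functions

Let $A$ be an open set with finite boundary and $x\notin\bar A$. Let $\tau$ be the hitting time of $\partial A$. For $y\in\partial A$ put
$$F_y(t)=\int_A\mathbb P_z(\tau\le t,\ Z_\tau=y)\,dz.$$
By Lemma 5, $F_y(t)\le M(y,t)$. In particular $F_y(t)=O(\sqrt t)$ as $t\to0$. The Markov property and the symmetry of the killed semigroup give
$$F_y(t+s)-F_y(t)=\int_A\mathbb P_z(\tau>t)\,\mathbb P_z(\tau\le s,\ Z_\tau=y)\,dz.$$
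This is nonincreasing in $t$. So the nondecreasing function $F_y$ is concave, and $F_y(t)=\int_0^tm_y$ with $m_y\ge0$ nonincreasing. Let $h_y^\pm$ be the functions that Lemma 7 provides for $m_y$.

By the strong Markov property at $\tau$, we have $\int_A\phi_\pm=\sum_{y\in\partial A}\phi_\pm(y)\,\hat m_y$. Hence $\int_Aq$ is the Laplace transform of
$$h=\sum_{y\in\partial A}\big(\nu_y^+*h_y^+-\nu_y^-*h_y^-\big).$$
For $s\le t$ we have $|h_y^\pm(s)|\le\kappa M(y,s)/s\le\kappa W_t(x,y)\,p_s(x,x)$. So by (2.2),
$$|h(t)|\le\kappa\sum_{y\in\partial A}W_t(x,y)\,p_t(x,y)\qquad\text{a.e.}$$

Now let $U$ be a bounded open set with finite boundary and $x\notin\partial U$. Take $A=U$ if $x\notin U$, and $A=X\setminus\bar U$ if $x\in U$. In both cases $\partial A\subset\partial U$, and $(G_\lambda1_U)'(x)=\pm\int_Aq$ by (3.1) and (3.2). Uniqueness of Laplace transforms gives
$$|(P_t1_U)'(x)|\le\kappa\sum_{y\in\partial U}W_t(x,y)\,p_t(x,y)\tag{3.3}$$
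for almost every $t$. The left side and $p_t$ are continuous in $t$, and $W_t$ is nondecreasing. Approaching $t$ from below proves (3.3) for every $t>0$.

### Step 4. General functions

A function $f\in H^1$ tends to zero at infinity. So the open sets $U_r=\{f>r\}$ for $r>0$, and $U_r=\{f<r\}$ for $r<0$, are bounded. By the one-dimensional coarea formula, for almost every $r$ the level set $f^{-1}(r)\supset\partial U_r$ is finite and does not contain $x$.

We have $f=\int\operatorname{sgn}(r)1_{U_r}\,dr$, and $f\mapsto(P_tf)'(x)$ is a bounded functional on $L^2$. By Fubini's theorem, (3.3) and the coarea formula,
$$|(P_tf)'(x)|\le\kappa\int_{\mathbb R}\sum_{y\in f^{-1}(r)}W_t(x,y)p_t(x,y)\,dr=\kappa\int_XW_t(x,y)p_t(x,y)|f'(y)|\,dy.\qquad∎$$

## 4. Proofs of Theorem 2(a) and Theorem 1

### Proof of Theorem 2(a)

Fix $x\in X$ and a finite $r\le R$. Let $\tau$ be the hitting time of the sphere $\{d(x,\cdot)=r\}$, and put $t_r=r^2/(48\log\Theta)$. We claim that
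$$\mathbb P_x(\tau\le t_r)\le\tfrac12.\tag{4.1}$$

We may assume that the sphere is nonempty. Put
$$a=\frac{8\log\Theta}r,\qquad\lambda=3a^2,\qquad u(z)=\mathbb E_ze^{-\lambda\tau},\qquad\psi=\big(e^{a(r-d(x,\cdot))}-1\big)_+.$$
Then $\mathcal E_\lambda(u,\psi^2u)=0$, because $\psi$ vanishes on the sphere. Also $\psi'^2\le2a^2\psi^2+2a^21_{B(x,r)}$ and $u\le1$. So (2.3) gives $\mathcal E_{a^2}(\psi u)\le2a^2\Theta r$.

Integrating along a shortest path from $x$ to the sphere, we also have
$$\mathcal E_{a^2}(\psi u)\ge a\int\big|\big((\psi u)^2\big)'\big|\ge a\,\psi(x)^2u(x)^2.$$
Thus $u(x)\le4\sqrt{\Theta\log\Theta}/(\Theta^8-1)$. Since $e^{\lambda t_r}=\Theta^4$, $\log\Theta\le\Theta/2$ and $\Theta\ge2$,
$$\mathbb P_x(\tau\le t_r)\le\Theta^4u(x)\le\frac{2\sqrt2\,\Theta^5}{\Theta^8-1}<\frac12.$$
This proves (4.1).

An explosion would require infinitely many successive displacements by $r$ in finite time. By (4.1) and the strong Markov property, this has probability zero. So $P_t1=1$.

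By (4.1), $\int_{B(x,r)}p_{t_r}(x,\cdot)\ge1/2$. The Cauchy–Schwarz inequality then gives $p_{2t_r}(x,x)\ge1/(4\Theta r)$. Equivalently,
$$p_s(x,x)\ge\frac1{4\Theta\sqrt{24s\log\Theta}}\qquad\text{for }s\le\frac{R^2}{24\log\Theta}.$$
For such $s$ we have $\sqrt s\le R$, so $M(y,s)\le2e\Theta\sqrt s$. Hence $W_t\le8e\sqrt{24}\,\Theta^2\sqrt{\log\Theta}$. Since $8e\sqrt{24}\,\kappa<170$, Theorem 4 finishes the proof. ∎

### Proof of Theorem 1

A finite graph has linear volume growth, so it is conservative by the preceding proof.

Fix $x$ and make it a vertex. There are now at most $E+1$ edges. Let $\varrho$ be the distance to the vertex set, and for $a>0$ put $u=\cos(\min\{a\varrho,\pi/2\})$. Then $u(x)=1$ and $\|u\|_2^2\le\pi(E+1)/(2a)$.

The derivatives of $u$ vanish at the vertices, and all its corners inside edges are convex. So $\mathcal E(u,\psi)\le a^2\int u\psi$ for all $0\le\psi\in H^1$. Taking $\psi=p_t(x,\cdot)$ gives $\frac d{dt}P_tu(x)\ge-a^2P_tu(x)$. Therefore
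$$e^{-a^2s}\le\big(P_{s/2}u(x)\big)^2\le p_s(x,x)\,\frac{\pi(E+1)}{2a}.$$
With $a^2=1/(2s)$ we obtain
$$p_s(x,x)\ge\frac1{\pi(E+1)}\sqrt{\frac2{es}}\qquad\text{for all }x\in X,\ s>0.$$
Hence $W_t\le\frac12\pi^2e(E+1)^2$. Since $\frac12\pi^2e\kappa<22$, Theorem 4 gives the first claim.

Now let $X$ be compact, of total length $L$. It remains to treat times with $e^{\lambda_1t}\ge8\pi E$. These satisfy $\lambda_1t\ge1$. A full period of a sine on the longest edge, used as a test function, gives $\lambda_1\le4\pi^2E^2/L^2$.

Let $\Pi$ be the projection onto constants. A mean-zero $u\in H^1$ vanishes somewhere, so $\|u\|_\infty^2\le2\|u\|_2\|u'\|_2$. By the spectral theorem,
$$|p_t(x,y)-1/L|\le\|P_{t/2}-\Pi\|_{2\to\infty}^2\le2\sqrt{\lambda_1}\,e^{-\lambda_1t}\le\frac1{2L}.$$
Thus $\|f'\|_1\le2L\,P_t|f'|(x)$.

For $u$ in the domain of $\Delta$, apply (3.1) to $\lambda u-\Delta u$ and let $\lambda\to0$. Since $|q|\le1$, this gives $|u'(x)|\le\|\Delta u\|_1$. We also have $\|f-\Pi f\|_2\le\frac12\sqrt L\,\|f'\|_1$. Therefore
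$$|(P_tf)'(x)|\le\sqrt L\,\|\Delta P_tf\|_2\le\tfrac12L\lambda_1e^{-\lambda_1t}\|f'\|_1\le4\pi^2E^2e^{-\lambda_1t}P_t|f'|(x).$$
This is stronger than the required bound. ∎

## 5. Proofs of Theorem 3(a) and Theorem 2(b)

Assume $\mathrm{BE}(C,K)$, where we may take $K\ge0$. Taking Laplace transforms gives
$$|(G_\lambda f)'(x)|\le C\,G_{\lambda-K}|f'|(x)\qquad(\lambda>K,\ f\in H^1).\tag{5.1}$$
We shall use that a solution of $u''=\lambda u$ on $[0,l]$ satisfies
$$\frac{u'(0)}k=\frac{u(l)}{\sinh kl}-u(0)\coth kl,\qquad\int_0^lu=\frac{\tanh(kl/2)}k\big(u(0)+u(l)\big).\tag{5.2}$$

### Proof of Theorem 3(a)

We first show that, for fixed $x,y$ and $\lambda\to\infty$,
$$\log G_\lambda(x,y)=-k\,d(x,y)+O(\log k),\qquad G_{\lambda-K}(x,y)\sim G_\lambda(x,y).\tag{5.3}$$

Let $u=G_\lambda(y,\cdot)$ with $\lambda\ge1$. Apply (2.3) with $\psi=\exp\big(\sqrt{\lambda-1}\,\min\{d(y,\cdot),d(x,y)\}\big)$. This gives $\mathcal E_1(\psi u)\le g_\lambda(y)\le g_1(y)$. Hence $\psi(x)^2u(x)^2\le g_1(x)g_1(y)$, which is the upper bound.

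For the lower bound, subdivide so that $x$ and $y$ are vertices and all edges are compact. By (2.1), $u(y)\ge g_1(y)/\lambda$. Suppose that a vertex $z\ne y$ is joined to $z'$ by an edge of length $l$. Then (5.2), positivity and the Kirchhoff condition at $z$ give $u(z)\ge c_ze^{-kl}u(z')$, with $c_z>0$ independent of $k\ge1$. Iterating along a shortest path gives the lower bound.

Finally, $\log G_\lambda(x,y)$ is convex and decreasing in $\lambda$. So for $\lambda>K+1$,
$$0\le\log\frac{G_{\lambda-K}(x,y)}{G_\lambda(x,y)}\le\frac K{\lambda-1}\log\frac{G_1(x,y)}{G_\lambda(x,y)}\longrightarrow0.$$
This proves (5.3).

Let $\gamma$ be the unique shortest path from $v$ to $w$, and let $\rho$ be its length. Put $m=\deg v-1$ and $n=\deg w-1$. We may assume that $m,n\ge1$. For small $\eta>0$, let $v_1,\dots,v_m$ be the points at distance $\eta$ from $v$ that are not on $\gamma$. Define $w_1,\dots,w_n$ in the same way.

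The function $d(v,\cdot)$ must initially increase along each segment $[w,w_j]$, since otherwise there would be a second shortest path. The same holds with $v$ and $w$ exchanged. So for small $\eta$,
$$d(v,w_j)>\rho,\qquad d(v_i,w)>\rho,\qquad d(v_i,w_j)>\rho-\eta.\tag{5.4}$$

Let $A=\bigcup_j[w,w_j]$ and $u=G_\lambda1_A$. By (5.2), for $x\notin A$,
$$k\,u(x)=\tanh(k\eta/2)\sum_{j=1}^n\big(G_\lambda(x,w)+G_\lambda(x,w_j)\big).$$
By (5.3) and (5.4), $ku(v)\sim nG_\lambda(v,w)$ and $u(v_i)=o(e^{k\eta}u(v))$. By the Kirchhoff condition and (5.2), the derivative of $u$ at $v$ along $\gamma$ is
$$k\sum_{i=1}^m\Big(u(v)\coth k\eta-\frac{u(v_i)}{\sinh k\eta}\Big)\sim mn\,G_\lambda(v,w).$$

Now apply (5.1) to $f=(1-d(\cdot,A)/\varepsilon)_+$. Let $\varepsilon\to0$, and then let $x\to v$ along $\gamma$. The same derivative is then at most
$$C\Big(G_{\lambda-K}(v,w)+\sum_jG_{\lambda-K}(v,w_j)\Big)\sim C\,G_\lambda(v,w).$$
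Hence $C\ge mn$. ∎

### Proof of Theorem 2(b)

**Conservativeness.** Fix $o\in X$ and $\lambda>K$. Put $f_n=(1-d(o,\cdot)/n)_+$ and $u_n=\lambda G_\lambda f_n$. By (5.1), $\|u_n'\|_\infty=O(1/n)$. So the increasing limit $\lambda G_\lambda1$ is constant. Passing to the limit in $\lambda u_n-u_n''=\lambda f_n$ shows that this constant is $1$. Thus $P_t1=1$, and (3.1) and (3.2) are available.

**Two estimates on branches.** Let $\lambda>0$ with $\lambda\ge2K$. Let $Y_1$ and $Y_2$ be distinct components of $X\setminus\{v\}$ for some point $v$, and put $N_i=\int_{Y_i}\phi^v$. We claim that
$$\lambda N_1N_2\le2C,\qquad\phi^v(z)\ge1-\lambda N_i\,d(v,z)\quad(z\in Y_i).\tag{5.5}$$

A non-vertex $x$ divides the tree into two sides $X_\pm$, and $\phi_\pm=\phi^x1_{X_\pm}$. Apply (5.1) at $x$ to
$$f=1_{X_+}\min\{d(x,\cdot)/\varepsilon,\ 1,\ (2-d(x,\cdot)/n)_+\},$$
and let $\varepsilon\to0$ and $n\to\infty$. By (3.1) and (3.2),
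$$\lambda g_\lambda(x)\int_{X_-}\phi^x\int_{X_+}\phi^x\le Cg_{\lambda-K}(x)\le2Cg_\lambda(x).$$
The last step uses (2.1) and $\mathcal E_{\lambda-K}\ge\frac12\mathcal E_\lambda$. Letting $x\to v$ inside $Y_1$ and using Fatou's lemma gives the first inequality in (5.5).

Next take a non-vertex $x\in Y_i$, with its edge oriented away from $v$. On $X_+$ we have $\phi^v=\phi^v(x)\phi^x$. So by (3.2),
$$(\phi^v)'(x)=-\lambda\int_{X_+}\phi^v\ge-\lambda N_i.$$
Integrating from $v$ to $z$ gives the second inequality.

**Conclusion.** Suppose that $72CKr^2\le1$ and that $V:=V(x_0,r)>36C^2r$. Let $v$ minimize $\int_{B(x_0,r)}d(v,z)\,dz$ over the closed ball. Then every component of $X\setminus\{v\}$ meets the ball in length at most $V/2$.

By Theorem 3(a), applied with $w$ a non-vertex, $\deg v\le C+1$. So two components $Y_1,Y_2$ each meet the ball in length at least $V/(2C)>V_0:=18Cr$.

Take $\lambda=1/(2rV_0)=1/(36Cr^2)\ge2K$. The ball lies within distance $2r$ of $v$. Integrating the second inequality in (5.5) over a subset of $Y_i\cap B(x_0,r)$ of length $V_0$ gives
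$$N_i\ge V_0(1-2\lambda rN_i)=V_0-N_i.$$
Thus $\lambda N_1N_2\ge\lambda V_0^2/4=9C/4$. This contradicts (5.5). ∎

## 6. Proof of Theorem 3(b)

Subdivide the rays into edges of length $\ell$. This does not change $\Lambda$. Since points of degree $2$ are allowed in its definition, $\Lambda\ge\max\{1,\deg v-1\}$ for every $v$.

For functions of $\lambda>0$, write $F\preceq H$ if $H-F$ is the Laplace transform of a positive measure. This relation is preserved under multiplication by a function that is $\succeq0$. If $\pm F\preceq\hat h$ for a function $h$, then $F=\hat j$ for a function $j$ with $|j|\le h$.

### Step 1. Reduction to the ends of edges

For compactly supported $f\in H^1$, the reproducing property gives
$$\lambda G_\lambda f(x)=f(x)-\int\partial_yG_\lambda(x,y)f'(y)\,dy.$$
Differentiate in $x$. The unit jump of $\partial_yG_\lambda$ across the diagonal cancels the term $f'(x)$, and we obtain
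$$(G_\lambda f)'(x)=\int J(x,y)f'(y)\,dy,\qquad J(x,y):=-\lambda^{-1}\partial_x\partial_yG_\lambda(x,y)\quad(x\ne y).\tag{6.1}$$

Let $a$ denote an end of an edge of length $l$, located at the vertex $v_a$. If $x$ lies on that edge at coordinate $\xi$ from that end, put $\sigma_a(x)=\sinh k(l-\xi)/\sinh kl$. Put $\sigma_a=0$ on other edges. Then $\sigma_a(x)\succeq0$, since it is the transform of the law of the exit time through $a$.

Let $G^{\rm Dir}$ and $G^{\rm Neu}$ be the direct sums of the Dirichlet and Neumann Green functions of the edges. Direct computation gives $-\lambda^{-1}\partial_x\partial_yG^{\rm Dir}=G^{\rm Neu}$ off the diagonal. Hence, on each product of two closed edges, both $G_\lambda-G^{\rm Dir}$ and $J-G^{\rm Dir}$ solve $u''=\lambda u$ in each variable. They are therefore determined by their corner values:
$$\begin{aligned}G_\lambda(x,y)&=G^{\rm Dir}(x,y)+\sum_{a,a'}\sigma_a(x)\,G_\lambda(v_a,v_{a'})\,\sigma_{a'}(y),\\J(x,y)&=G^{\rm Dir}(x,y)+\sum_{a,a'}\sigma_a(x)\,J(a,a')\,\sigma_{a'}(y).\end{aligned}\tag{6.2}$$
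Here $J(a,a')$ is the limit of $J$ at the ends $a,a'$.

It suffices to prove that $J(a,a')=\hat j_{aa'}$, where
$$|j_{aa'}(s)|\le\Lambda_t\,p_s(v_a,v_{a'})\quad\text{for a.e. }s\le t,\qquad\Lambda_t:=\Lambda+cD^2e^{-\ell^2/(45t)}.\tag{6.3}$$
Indeed, $\Lambda_t\ge1$, $G^{\rm Dir}\succeq0$ and $\sigma_a\succeq0$. So (6.2) and (6.3) show that the inverse transform of $J(x,y)$ is bounded in absolute value by $\Lambda_tp_s(x,y)$ for a.e. $s\le t$. By (6.1), $|(P_sf)'(x)|\le\Lambda_tP_s|f'|(x)$ for a.e. $s\le t$. Continuity gives the case $s=t$, and density extends it to all $f\in H^1$.

### Step 2. An identity on stars

Put $\delta=\ell/3$. The closed balls $\Sigma_v$ of radius $\delta$ around the vertices are disjoint stars. Let $n=\deg v$, and let $z_1,\dots,z_n$ be the tips of $\Sigma_v$.

Call $u$ a *solution on* $\Sigma_v$ if $u''=\lambda u$ on the arms, and $u$ is continuous and satisfies the Kirchhoff condition at $v$. For such $u$, let $\partial_au$ be the derivative at $v$ into the arm $a$. By (5.2),
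$$u(v)=\frac1{n\cosh k\delta}\sum_iu(z_i),\qquad\frac{\partial_au}k=\frac1{n\sinh k\delta}\sum_i(n1_{i=a}-1)\,u(z_i).\tag{6.4}$$
Note that $|n1_{i=a}-1|\le n-1$ and $1/\sinh k\delta\succeq0$.

Suppose that $H(x,y)\succeq0$ on $\Sigma_v\times\Sigma_w$ and that $H$ is a solution in each variable. Applying (6.4) in both variables gives
$$\pm\lambda^{-1}\partial_a\partial_{a'}H\preceq(\deg v-1)(\deg w-1)\coth^2(k\delta)\,H(v,w).\tag{6.5}$$

Now let $v=v_a$ and $w=v_{a'}$. If $v\ne w$, then (6.5) applies to $H=G_\lambda$.

If $v=w$, write $G_\lambda=G^0+H$, where $G^0$ is the Green function of $\Sigma_v$ with Dirichlet conditions at the tips. Then $H\succeq0$ is a solution in each variable, so (6.5) applies to it. By (6.4),
$$H(v,v)=\frac1{n\cosh k\delta}\sum_iG_\lambda(z_i,v).$$
In the coordinates of the arms,
$$G^0(x,y)=1_{\text{same arm}}\,G^{\rm Dir}_{[0,\delta]}(x,y)+\frac{\tanh k\delta}{nk}\cdot\frac{\sinh k(\delta-x)\,\sinh k(\delta-y)}{\sinh^2k\delta}.$$
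It follows that
$$-\lambda^{-1}\partial_a\partial_{a'}G^0=(n1_{a=a'}-1)\coth^2(k\delta)\,G^0(v,v),\qquad0\preceq G^0(v,v)\preceq G_\lambda(v,v).$$

Define a function $\theta\ge0$ by
$$\hat\theta=\frac1{\sinh^2k\delta}+\frac{\cosh k\delta}{\sinh^2k\delta}=2\sum_{m\ge1}me^{-mk\delta}.$$
Both fractions are $\succeq0$, and $\coth^2=1+\sinh^{-2}$. In both cases we conclude that $J(a,a')=\hat j_{aa'}$, with
$$|j_{aa'}|\le\Lambda\,p_\cdot(v,w)+\Lambda\,\theta*p_\cdot(v,w)+1_{v=w}\,\frac{D^2}n\sum_i\theta*p_\cdot(z_i,v).\tag{6.6}$$

### Step 3. The error terms

Below, $c_1,c_2,c_3$ are absolute constants. Inverting term by term gives
$$\theta(s)=\frac\delta{\sqrt{\pi s^3}}\sum_{m\ge1}m^2e^{-m^2\delta^2/(4s)}\le c_1\delta^{-2}e^{-\delta^2/(5s)}\qquad(s\le\delta^2).$$

Let $w$ be a vertex of degree $n$, and let $t\le\delta^2$. Restricting the energy in (2.1) to $\Sigma_w$ gives $g_\lambda(w)\le\coth(k\delta)/(nk)$. Inverting $G^0(w,w)=\tanh(k\delta)/(nk)$ gives
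$$p_t(w,w)\ge\frac1{n\sqrt{\pi t}}\sum_{m\in\mathbb Z}(-1)^me^{-m^2\delta^2/t}\ge\frac{1-2/e}{n\sqrt{\pi t}}.$$
Hence, for every $z\in X$,
$$\int_0^tp_s(z,w)\,ds\le e\,G_{1/t}(z,w)\le e\,g_{1/t}(w)\le c_2\,t\,p_t(w,w).$$
With the increasing function $\epsilon(t)=c_3e^{-\delta^2/(5t)}$, it follows that
$$\big(\theta*p_\cdot(z,w)\big)(t)\le\epsilon(t)\,p_t(w,w).\tag{6.7}$$
This bounds the last term of (6.6).

For the middle term, take $z=w$ in (6.7) and convolve with the law of $T_w$ under $\mathbb P_v$. By (2.2),
$$\big(\theta*p_\cdot(v,w)\big)(s)\le\epsilon(t)\,p_s(v,w)\qquad\text{for a.e. }s\le t.$$
So (6.6) gives $|j_{aa'}(s)|\le(\Lambda+2D^2\epsilon(t))\,p_s(v,w)$ for a.e. $s\le t$. Since $\delta^2=\ell^2/9$, this is (6.3). ∎

## 7. Open questions

Three questions are not settled here.

1. Can the factor $\sqrt{\log\Theta}$ in Theorem 2(a) be removed?
2. Which infinite graphs with cycles satisfy $\mathrm{BE}(C,K)$? Our necessary condition is proved only for trees.
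3. What is $C_*$ when every pair of points attaining $\Lambda$ is joined by several shortest paths?
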